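\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\title[Band gaps for water waves: a short proof]{A short proof of the band-gap theorems for water waves over a periodic bottom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Dirichlet-Neumann operator of a fluid layer over a small periodic bottom has a band spectrum. Lacave, M\'enard and Sulem described this spectrum and found the gaps that open at first and second order in the amplitude of the bottom. We give a short, self-contained proof of their three theorems. A closed formula exhibits the Bloch-Floquet fibers as bounded analytic perturbations of a Fourier multiplier. The concavity of a $2\times2$ determinant then shows that the band edges are periodic or antiperiodic eigenvalues, so that neither quasimodes nor matched asymptotics are needed. The proof applies to $C^1$ bottoms and is uniform in the index of the band.
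\end{abstract}

\maketitle

\section{Introduction}

A row of evenly spaced sandbars can send back a large part of an incoming surface wave. This effect, known as Bragg resonance, was measured by Heathershaw \cite{H82} and analyzed by Mei \cite{M85}. When the bottom is periodic on the whole line, it takes the form of gaps in the spectrum of the linearized problem, that is, of frequencies at which no wave propagates.

Yu and Howard \cite{YH12} computed such gaps numerically, and Chiad\`o Piat, Nazarov and Ruotsalainen \cite{CNR13} proved that they open at first order in the amplitude of the bottom. Craig, Gazeau, Lacave and Sulem \cite{CGLS18} developed a Bloch theory for the Dirichlet-Neumann operator. Lacave, M\'enard and Sulem \cite{LMS25} then determined the structure of the spectrum, together with the position and size of the gaps of first and second order. Our purpose is to give a simpler proof of the results of \cite{LMS25}.

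\subsection{Setting of the problem}

Let $\T=\R/2\pi\Z$ and let $b\in C^1(\T)$ be real-valued. As in \cite[Section~2.1]{LMS25}, the mean depth is normalized to $1$, so that $\int_\T b=0$. For $|\epsilon|\,\|b\|_{L^\infty}<1$, the fluid at rest occupies
\[
\Omega_\epsilon=\{(x,z)\in\R^2 \;;\; -1+\epsilon b(x)<z<0\}.
\]
A small surface elevation $\eta$ obeys $\partial_t^2\eta+gG[\epsilon b]\eta=0$, where $g$ is gravity. The Dirichlet-Neumann operator acts on $\xi\in H^1(\R)$ by $G[\epsilon b]\xi=\partial_z\Phi|_{z=0}$, where $\Phi\in H^1(\Omega_\epsilon)$ is the variational solution of
\[
\Delta\Phi=0\ \text{ in }\Omega_\epsilon,\qquad \Phi|_{z=0}=\xi,\qquad \partial_n\Phi|_{z=-1+\epsilon b}=0 .
\]
Its Bloch-Floquet fibers $G_\theta[\epsilon b]=e^{-i\theta x}G[\epsilon b]e^{i\theta x}$, $\theta\in\R$, act on periodic functions, and are defined precisely by \eqref{weak}. We shall see that they are self-adjoint with compact resolvent. Their eigenvalues, counted with multiplicity, are denoted by
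\[
\lambda_0^\epsilon(\theta)\leq\lambda_1^\epsilon(\theta)\leq\lambda_2^\epsilon(\theta)\leq\cdots .
\]
For $\epsilon=0$ these are the numbers $\kappa(k)=k\tanh k$ with $k\in\theta+\Z$, and the ranges of $\lambda^0_{n-1}$ and $\lambda^0_n$ touch at $\kappa(n/2)$.

\subsection{Main results}

In the following statements, $\epsilon_0$, $\epsilon_1$ and $C$ are positive and depend only on $b$.

\begin{theorem}[Structure of the spectrum]\label{th-bands}
There exist $\epsilon_0$ and $C$ with the following properties for $0\leq\epsilon<\epsilon_0$.
\begin{enumerate}[(i)]
\item The functions $\lambda_p^\epsilon$ are non-negative and Lipschitz, $\lambda_0^\epsilon(0)=0$, and
\[
\sigma(G[\epsilon b])=\bigcup_{p\geq0}\lambda_p^\epsilon\big((-\tfrac12,\tfrac12]\big).
\]
\item For all $p$ and $\theta$, $|\lambda_p^\epsilon(\theta)-\lambda_p^0(\theta)|\leq C\epsilon$. In particular, each band is within Hausdorff distance $C\epsilon$ of the corresponding band for the flat bottom.
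\item The whole spectrum of $G[\epsilon b]$ is purely absolutely continuous.
\end{enumerate}
\end{theorem}

For $n\geq1$, set
\[
\Lambda_n^-(\epsilon)=\max_\theta\lambda_{n-1}^\epsilon(\theta),\qquad
\Lambda_n^+(\epsilon)=\min_\theta\lambda_{n}^\epsilon(\theta).
\]
We say that the $n$-th gap is open if $\Lambda_n^-<\Lambda_n^+$. By (i), the interval $(\Lambda_n^-,\Lambda_n^+)$ is then a connected component of $\R\setminus\sigma(G[\epsilon b])$. Throughout the paper,
\[
q=\frac n2,\qquad F_n=\frac{q^2}{\cosh^2q},\qquad \widehat b_j=\frac1{2\pi}\int_0^{2\pi}b(x)e^{-ijx}\dd x .
\]

\begin{theorem}[Gap opening of order $\epsilon$]\label{th-one}
There exist $\epsilon_1\leq\epsilon_0$ and $C$ such that, for all $n\geq1$ and $0\leq\epsilon<\epsilon_1$,
\[
\Big|\Lambda_n^\pm(\epsilon)-\big(\kappa(q)\pm F_n|\widehat b_n|\,\epsilon\big)\Big|\leq C\epsilon^2 .
\]
In particular, if $\widehat b_n\neq0$, the $n$-th gap is open for all small $\epsilon>0$.
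\end{theorem}

The second order involves the sums
\[
J_q=F_n\sum_k m_q(k)\,|\widehat b_{k-q}|^2,\qquad
S_q=F_n\sum_k m_q(k)\,\widehat b_{k+q}\overline{\widehat b_{k-q}},
\]
where $k$ runs over $(q+\Z)\setminus\{q,-q\}$ and
\[
m_q(k)=\frac{k^2-\kappa(k)\kappa(q)}{\kappa(q)-\kappa(k)} .
\]
They converge absolutely, since $m_q(k)=\cO(|k|)$ and $b\in H^1(\T)$.

\begin{theorem}[Gap opening of order $\epsilon^2$]\label{th-two}
There exists $C$ such that, for all $n\geq1$ with $\widehat b_n=0$ and all $0\leq\epsilon<\epsilon_1$,
\[
\Big|\Lambda_n^\pm(\epsilon)-\big(\kappa(q)+J_q\epsilon^2\pm|S_q|\,\epsilon^2\big)\Big|\leq C\epsilon^3 .
\]
In particular, if moreover $S_q\neq0$, the $n$-th gap is open for all small $\epsilon>0$.
\end{theorem}

These statements contain Theorems 1.1, 1.2 and 1.3 of \cite{LMS25}, in the numbering of the arXiv version. The two parts of their Theorem~1.2 are the cases $n=2p$ and $n=2p+1$. Their Theorem~1.3 is the case $n=2p$; they omit $k=0$ from the sums, which changes nothing because $m_p(0)=0$. In \cite{LMS25} the bottom is $C^2$, the constants depend on the band, and absolute continuity is proved on $[0,M]$ for $\epsilon$ below a threshold that depends on $M$.

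Whether infinitely many gaps can be open at once is left as an open problem in \cite{LMS25}. Since $\epsilon_1$ does not depend on $n$, the answer follows in a few lines.

\begin{corollary}\label{cor-inf}
For all but countably many $\epsilon\in(0,\epsilon_1)$, the $n$-th gap is open for every $n$ such that $\widehat b_n\neq0$.
\end{corollary}

A result of this kind was anticipated in \cite{CGLS18}, and is classical for the Hill operator \cite{S76}. For water waves on $\T$, which is the case $\theta=0$, Haus and Pasquali \cite{HP26} recently showed that the linear spectrum is simple for a generic small bottom.

The main difficulty in Theorems~\ref{th-one} and \ref{th-two} is that a splitting at $\theta=0$ or $\frac12$ could be covered by eigenvalues at other values of $\theta$. In a waveguide, band edges may indeed be attained elsewhere \cite{BP13}. In \cite{LMS25}, this is handled by constructing quasimodes on the scales $\theta\sim\epsilon$ and $\theta\sim\epsilon^2$ and matching them with an outer region. We replace this analysis by one observation (Proposition~\ref{prop-edges}): near a double eigenvalue, the dispersion relation is given by a determinant that is convex in the spectral parameter, and even and concave in the Bloch parameter. The band edges are therefore attained exactly at $\theta=0$ or $\frac12$. Two further shortcuts are a closed formula for $G_\theta[\epsilon b]$, which removes the need for elliptic regularity and for an expansion of the resolvent, and the stream function, which replaces the computation of correctors.

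Several ingredients come from earlier work. The boundedness of $G_\theta[\epsilon b]-G_\theta[0]$ and a reduction to $2\times2$ blocks appear in \cite{CGLS18}, with different proofs. Flattening the domain to obtain analyticity is standard \cite{Lannes}, and the projection onto gradients is borrowed from the theory of composite media \cite{GP83}. The Taylor coefficients \eqref{taylor} are due to Craig, Guyenne, Nicholls and Sulem \cite{CGNS05}. Evenness in $\theta$ is used in \cite[Section~6]{HKSW07} to explain why band edges tend to remain at symmetry points. We rely on none of these results. Apart from elementary functional analysis, we use only the Bloch-Floquet transform and Rellich's theorem, both recalled below.

Section~\ref{sec-fibers} contains the formula for the fibers and their Taylor expansion. Theorem~\ref{th-bands} is proved in Section~\ref{sec-general}, Theorem~\ref{th-one} and Corollary~\ref{cor-inf} in Section~\ref{sec-one}, and Theorem~\ref{th-two} in Section~\ref{sec-two}.

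We use the following notation. The periodicity cell is $\omega_\epsilon=\Omega_\epsilon/2\pi\Z$, so that $\omega_0=\T\times(-1,0)$. All $L^2$ scalar products are written $(\cdot,\cdot)$, and
\[
\nabla_\theta=(\partial_x+i\theta,\partial_z),\qquad D=-i\partial_x+\theta,\qquad s(k)=\frac{k}{\cosh k}.
\]
Functions of $D$ are Fourier multipliers on $\T$. A family of bounded operators depending on real parameters is called analytic if it is locally the sum of a norm-convergent power series. Products, adjoints and inverses of analytic families are analytic.

\section{The Bloch-Floquet fibers of the Dirichlet-Neumann operator}\label{sec-fibers}

\subsection{A closed formula for $G_\theta[\epsilon b]$}

Given $\phi\in H^1(\T)$, we look for $\Phi\in H^1(\omega_\epsilon)$ and $G_\theta[\epsilon b]\phi\in L^2(\T)$ such that $\Phi|_{z=0}=\phi$ and
\begin{equation}\label{weak}
\int_{\omega_\epsilon}\nabla_\theta\Phi\cdot\overline{\nabla_\theta\Psi}=\big(G_\theta[\epsilon b]\phi,\Psi|_{z=0}\big)\qquad\text{for all }\Psi\in H^1(\omega_\epsilon).
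\end{equation}
This says, in weak form, that $e^{i\theta x}\Phi$ is harmonic, has no flux through the bottom, and has normal derivative $e^{i\theta x}G_\theta[\epsilon b]\phi$ at the surface. There is at most one solution: if $\phi=0$, the choice $\Psi=\Phi$ gives $\partial_z\Phi=0$, hence $\Phi=0$. For $\epsilon=0$, the solution is
\[
\Phi=E\phi:=\frac{\cosh((z+1)D)}{\cosh D}\,\phi,\qquad G_\theta[0]=\kappa(D).
\]

\begin{proposition}\label{prop-formula}
There exists $\epsilon_*>0$ such that \eqref{weak} is solvable for $\theta\in\R$ and $|\epsilon|<\epsilon_*$. The difference $G_\theta[\epsilon b]-G_0[0]$ extends to a bounded self-adjoint operator on $L^2(\T)$, which is analytic in $(\theta,\epsilon)$.
\end{proposition}

\begin{proof}
We flatten the bottom without moving the upper half of the strip. Fix a smooth real function $\chi$ on $[-1,0]$ with $\chi(-1)=1$ and $\chi=0$ on $[-\frac12,0]$, and let $\rho(x,z)=b(x)\chi(z)$. For small $\epsilon$, the map $\Sigma(x,z)=(x,z+\epsilon\rho)$ is a $C^1$ diffeomorphism from $\overline{\omega_0}$ onto $\overline{\omega_\epsilon}$. With $\widetilde\Phi=\Phi\circ\Sigma$ and $\widetilde\Psi=\Psi\circ\Sigma$, the left-hand side of \eqref{weak} becomes
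\[
\big((1+Q)\nabla_\theta\widetilde\Phi,\nabla_\theta\widetilde\Psi\big),\qquad
1+Q=\begin{pmatrix}1+\epsilon\rho_z&-\epsilon\rho_x\\[2pt]-\epsilon\rho_x&\dfrac{1+\epsilon^2\rho_x^2}{1+\epsilon\rho_z}\end{pmatrix}.
\]
The real symmetric matrix $Q$ vanishes for $z\geq-\frac12$. We choose $\epsilon_*$ so that, for $|\epsilon|<\epsilon_*$, the operator $Q$ on $L^2(\omega_0)^2$ is analytic in $\epsilon$ and $\|Q\|\leq\frac12$.

Let $\cH=\{w\in H^1(\omega_0)\,;\,w|_{z=0}=0\}$ and let $L:\cH\to L^2(\omega_0)^2$ be the restriction of $\nabla_\theta$. It is affine in $\theta$, and it is bounded below because $\|w\|_{L^2}\leq\|\partial_zw\|_{L^2}$ on $\cH$. Hence the orthogonal projection $\Pi=L(L^*L)^{-1}L^*$ onto its range is analytic in $\theta$. By \eqref{weak} for the flat bottom, $\Pi\nabla_\theta E\phi=0$. Define
\begin{equation}\label{solution}
X=(1+\Pi Q)^{-1}\nabla_\theta E\phi,\qquad \widetilde\Phi=E\phi-(L^*L)^{-1}L^*QX .
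\end{equation}
Then $\widetilde\Phi|_{z=0}=\phi$ and $\nabla_\theta\widetilde\Phi=\nabla_\theta E\phi-\Pi QX=X$. Applying $\Pi$ to the last equality gives $\Pi(1+Q)X=0$. It suffices to consider smooth test functions $\widetilde\Psi$, and we write them as $E\psi+w$ with $w\in\cH$. We obtain
\[
\big((1+Q)X,\nabla_\theta\widetilde\Psi\big)=\big((1+Q)X,\nabla_\theta E\psi\big)=(\kappa(D)\phi,\psi)+(QX,\nabla_\theta E\psi).
\]
Now $QX=(1+Q\Pi)^{-1}Q\nabla_\theta E\phi$. Since $Q$ vanishes for $z\geq-\frac12$, we may replace $\nabla_\theta E$ by $B:=\mathbf 1_{\{z<-1/2\}}\nabla_\theta E$ both here and in the last term above. Thus \eqref{weak} holds with
\begin{equation}\label{formula}
G_\theta[\epsilon b]=\kappa(D)+B^*(1+Q\Pi)^{-1}QB,
\end{equation}
provided that $B$ is bounded from $L^2(\T)$ to $L^2(\omega_0)^2$.

The operator $B$ multiplies $e^{ijx}$ by
\[
\mathbf 1_{\{z<-1/2\}}\,\frac{k}{\cosh k}\Big(i\cosh\big((z+1)k\big),\ \sinh\big((z+1)k\big)\Big),\qquad k=j+\theta .
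\]
On the strip $|\operatorname{Im}k|\leq1$, this expression is holomorphic in $k$ and is $\cO(|k|e^{-|k|/2})$, hence bounded. By Cauchy's estimates and Parseval's identity, $B$ is bounded and analytic in $\theta$. The same is true of $\kappa(D)-G_0[0]$, because $\kappa'$ is bounded on that strip. Finally, $(1+Q\Pi)^{-1}Q=Q-Q\Pi Q+\cdots$ is self-adjoint and analytic.
\end{proof}

It follows that $G_\theta[\epsilon b]$, like $G_0[0]$, is self-adjoint with domain $H^1(\T)$ and has compact resolvent. Taking $\Psi=\Phi$ in \eqref{weak} shows that it is non-negative, and the solution $\Phi=1$ shows that $\lambda_0^\epsilon(0)=0$. Uniqueness in \eqref{weak} also gives
\begin{equation}\label{symmetries}
G_{-\theta}[\epsilon b]\overline\phi=\overline{G_\theta[\epsilon b]\phi},\qquad G_{\theta+1}[\epsilon b]=e^{-ix}G_\theta[\epsilon b]e^{ix},
\end{equation}
so each $\lambda_p^\epsilon$ is even and $1$-periodic.

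\subsection{Bloch-Floquet transform}

Let $I=[-\frac12,\frac12]$. The transform
\[
\cU f(\theta,x)=\sum_{j\in\Z}f(x+2\pi j)\,e^{-i\theta(x+2\pi j)}
\]
is unitary from $L^2(\R)$ onto $L^2(I;L^2(\T))$ and, acting in $x$, from $L^2(\Omega_\epsilon)$ onto $L^2(I;L^2(\omega_\epsilon))$. It maps $H^1$ onto $L^2(I;H^1)$, turns $\nabla$ into $\nabla_\theta$, and commutes with the trace on $z=0$; see \cite[Section~XIII.16]{RS78} and \cite[Section~4]{K16}.

Given $\xi\in H^1(\R)$, let $\Phi_\theta$ solve \eqref{weak} with $\phi=\cU\xi(\theta,\cdot)$. By \eqref{solution}, the map $\theta\mapsto\Phi_\theta$ belongs to $L^2(I;H^1(\omega_\epsilon))$. It is therefore the transform of some $\Phi\in H^1(\Omega_\epsilon)$ with trace $\xi$. Integrating \eqref{weak} over $I$ shows that $\Phi$ is the variational solution that defines $G[\epsilon b]\xi$, and that
\begin{equation}\label{direct}
\cU G[\epsilon b]\,\cU^*=\int_I^\oplus G_\theta[\epsilon b]\dd\theta .
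\end{equation}
Both sides have domain $L^2(I;H^1(\T))$, because $G_\theta[\epsilon b]-G_0[0]$ is bounded uniformly on $I$. In particular, $G[\epsilon b]$ is self-adjoint.

\subsection{Taylor expansion in $\epsilon$}

\begin{proposition}\label{prop-taylor}
For fixed $\theta$, we have $G_\theta[\epsilon b]-\kappa(D)=\epsilon M_1+\epsilon^2M_2+\cO(\epsilon^3)$ in operator norm, where
\begin{equation}\label{taylor}
M_1=-s(D)\,b\,s(D),\qquad M_2=-s(D)\,b\,\kappa(D)\,b\,s(D).
\end{equation}
\end{proposition}

\begin{proof}
The expansion exists by Proposition~\ref{prop-formula}, and we only have to identify its coefficients. If $Q=\epsilon Q_1+\epsilon^2Q_2+\cdots$, then \eqref{formula} gives $M_1=B^*Q_1B$ and $M_2=B^*(Q_2-Q_1\Pi Q_1)B$. These operators depend continuously on $b\in C^1(\T)$, and so do the right-hand sides in \eqref{taylor}. We may thus assume that $b$ is a trigonometric polynomial, and test the identities on trigonometric polynomials $\phi$ and $\psi$.

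Let $f=-\epsilon\,b\,s(D)\phi-\epsilon^2\,b\,\kappa(D)\,b\,s(D)\phi$, and consider the approximate potential and stream function
\[
U=\frac{\cosh((z+1)D)}{\cosh D}\phi+\frac{\sinh(zD)}{\cosh D}f,\qquad
V=\frac{\sinh((z+1)D)}{\cosh D}\phi+\frac{\cosh(zD)}{\cosh D}f .
\]
These are finite Fourier sums, smooth on all of $\T\times\R$. They satisfy $\partial_zU=DV$ and $\partial_zV=DU$, so $e^{i\theta x}U$ is harmonic. On $z=0$ we have $U=\phi$ and $\partial_zU=\kappa(D)\phi+s(D)f$. The flux through the bottom is
\[
\big(\partial_zU-i\epsilon b'DU\big)\big|_{z=-1+\epsilon b}=Dv,\qquad\text{where } v(x)=V(x,-1+\epsilon b(x)).
\]
Taylor's formula at $z=-1$ and the choice of $f$ give, in $C^1(\T)$,
\[
v=f+\epsilon b\big(s(D)\phi-\kappa(D)f\big)+\tfrac12\epsilon^2b^2D^2f+\cO(\epsilon^3)=\cO(\epsilon^3).
\]
Let $\Psi$ be the solution of \eqref{weak} with surface value $\psi$. By \eqref{solution} and the trace theorem in $\omega_0$, its trace on the bottom is bounded in $L^2(\T)$ uniformly in $\epsilon$. Using $U$ as a test function for $\Psi$, and then Green's formula, we find
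\begin{align*}
(\phi,G_\theta[\epsilon b]\psi)=\int_{\omega_\epsilon}\nabla_\theta U\cdot\overline{\nabla_\theta\Psi}
&=(\partial_zU|_{z=0},\psi)-(Dv,\Psi|_{z=-1+\epsilon b})\\
&=\big(\kappa(D)\phi+s(D)f,\psi\big)+\cO(\epsilon^3).
\end{align*}
Since $G_\theta[\epsilon b]$ is symmetric, this proves \eqref{taylor}.
\end{proof}

\section{General properties of the spectrum of $G[\epsilon b]$}\label{sec-general}

\subsection{Flat bottom}

Let $c=\kappa(\frac12)=\frac12\tanh\frac12$. Since $\kappa(t)-\kappa(t')\geq(t-t')\tanh t$ for $0\leq t'\leq t$, we have
\begin{equation}\label{separation}
|\kappa(k)-\kappa(q)|\geq2c\,|k-q|\qquad\text{for }k\geq0,\ q\geq\tfrac12 .
\end{equation}
In particular, the numbers $\kappa(0),\kappa(\frac12),\kappa(1),\dots$ are at least $c$ apart. Ordering the elements of $q+\tau+\Z$ by absolute value, we also see that
\begin{equation}\label{flat}
\lambda_{n-1}^0(q+\tau)=\kappa(q-|\tau|),\qquad\lambda_n^0(q+\tau)=\kappa(q+|\tau|)\qquad\text{for }|\tau|\leq\tfrac12 .
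\end{equation}

\subsection{Proof of Theorem~\ref{th-bands}}

We use Rellich's theorem in the following form \cite[Chapter~VII, Theorem~3.9]{Kato}. \emph{Let $A$ be self-adjoint with compact resolvent, and let $N(t)$ be an analytic family of bounded self-adjoint operators on an open interval. Then $A+N(t)$ has an orthonormal basis of eigenvectors $u_j(t)$, with eigenvalues $\nu_j(t)$, such that all $u_j$ and $\nu_j$ are analytic on that interval.}

By Proposition~\ref{prop-formula}, the map $(\theta,\epsilon)\mapsto G_\theta[\epsilon b]-G_0[0]$ is Lipschitz in operator norm for $\theta\in I$ and $|\epsilon|\leq\epsilon_*/2$, with some constant $C_0>0$. The min-max principle gives
\begin{equation}\label{lipschitz}
|\lambda_p^\epsilon(\theta)-\lambda_p^{\epsilon'}(\theta')|\leq C_0\big(|\theta-\theta'|+|\epsilon-\epsilon'|\big)\qquad\text{for all }p,
\end{equation}
and this extends to all real $\theta,\theta'$ by periodicity. We have proved (ii) and the Lipschitz property in (i). Set $\epsilon_0=\min(\epsilon_*/2,\,c/(4C_0))$ and let $|\epsilon|<\epsilon_0$.

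Apply Rellich's theorem to $\theta\mapsto G_\theta[\epsilon b]$. By \eqref{direct}, $G[\epsilon b]$ is unitarily equivalent to the direct sum of the multiplications by $\nu_j$ on $L^2(I)$. Its spectrum is the closure of
\[
\bigcup_j\nu_j(I)=\bigcup_p\lambda_p^\epsilon(I)=\bigcup_p\lambda_p^\epsilon\big((-\tfrac12,\tfrac12]\big).
\]
This set is already closed, because the bands are compact and tend to infinity by (ii). This completes (i).

By \eqref{lipschitz}, $\nu_j(0)$ is within $c/4$ of $\kappa(\Z)$ and $\nu_j(\frac12)$ is within $c/4$ of $\kappa(\frac12+\Z)$. These two sets are at least $c$ apart, so $\nu_j$ is not constant. Being analytic, it has finitely many critical points in $I$, and so the preimage under $\nu_j$ of a null set is a null set. Multiplication by $\nu_j$ is therefore purely absolutely continuous, which proves (iii). \qed

\section{Gap opening of order $\epsilon$}\label{sec-one}

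Fix $n\geq1$ and let $\theta_0\in\{0,\frac12\}$ be such that $q\in\theta_0+\Z$. Set
\[
N=N(\tau,\epsilon)=G_{\theta_0+\tau}[\epsilon b]-G_{\theta_0}[0].
\]
This family depends on $n$ only through $\theta_0$, and \emph{no constant below depends on $n$}. From now on, $D$, $M_1$ and $M_2$ are taken at $\theta=\theta_0$.

\subsection{Reduction to a $2\times2$ matrix}

The functions $e_k=(2\pi)^{-1/2}e^{i(k-\theta_0)x}$, $k\in q+\Z$, form an orthonormal basis of $L^2(\T)$, in which
\begin{equation}\label{basis}
De_k=ke_k,\qquad G_{\theta_0+\tau}[0]e_k=\kappa(k+\tau)e_k,\qquad (be_l,e_k)=\widehat b_{k-l}.
\end{equation}
Let $P$ be the orthogonal projection onto the span of $e_q$ and $e_{-q}$. Define $R_0e_{\pm q}=0$ and $R_0e_k=(\kappa(k)-\kappa(q))^{-1}e_k$ for $k\neq\pm q$. By \eqref{separation}, $\|R_0\|\leq1/c$.

Since $N$ is analytic and $N(0,0)=0$, there is $r\in(0,\min(c/4,\epsilon_0))$ such that $N$ extends holomorphically to $|\tau|,|\epsilon|<r$, with $\|N\|\leq c/4$. On the complex polydisc $|\mu|,|\tau|,|\epsilon|<r$, we define
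\[
R=\big(1+R_0(N-\mu)\big)^{-1}R_0,\qquad W=P(N-NRN)P,\qquad d=\det(W-\mu),
\]
where $W=W(\mu,\tau,\epsilon)$ is viewed as a $2\times2$ matrix in the basis $(e_q,e_{-q})$. These functions are holomorphic, with $\|R\|\leq2/c$, $\|W\|\leq c/2$ and $|d|\leq1$.

Now let the arguments be real, so that $R$ and $W$ are self-adjoint. On the range of $1-P$, the operator $R$ inverts the compression of $G_{\theta_0+\tau}[\epsilon b]-\kappa(q)-\mu$, and $W-\mu$ is the usual Schur complement. Thus the equation $G_{\theta_0+\tau}[\epsilon b]u=(\kappa(q)+\mu)u$ is equivalent to $(1-P)u=-RNPu$ together with $(W-\mu)Pu=0$. Hence
\begin{equation}\label{schur}
\dim\ker\big(G_{\theta_0+\tau}[\epsilon b]-\kappa(q)-\mu\big)=\dim\ker\big(W(\mu,\tau,\epsilon)-\mu\big).
\end{equation}

\subsection{Location of the band edges}

\begin{proposition}\label{prop-edges}
There exists $\epsilon_1\in(0,\epsilon_0]$, independent of $n$, such that for $|\epsilon|<\epsilon_1$,
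\[
\Lambda_n^-(\epsilon)=\lambda_{n-1}^\epsilon(\theta_0),\qquad\Lambda_n^+(\epsilon)=\lambda_n^\epsilon(\theta_0).
\]
\end{proposition}

\begin{proof}
The antiunitary involution $\cC u=e^{-2i\theta_0x}\overline u$ exchanges $e_k$ and $e_{-k}$, so it commutes with $P$ and $R_0$. By \eqref{symmetries}, $\cC N(\tau,\epsilon)\cC=N(-\tau,\epsilon)$. For real arguments, the Hermitian matrices $W(\mu,\pm\tau,\epsilon)$ therefore have the same eigenvalues, and $d$ is even in $\tau$.

For $\epsilon=0$, the operator $N$ is diagonal, and
\[
d(\mu,\tau,0)=\big(\kappa(q+\tau)-\kappa(q)-\mu\big)\big(\kappa(q-\tau)-\kappa(q)-\mu\big).
\]
At the origin, this gives $\partial_\mu^2d=2$ and $\partial_\tau^2d=-2\kappa'(q)^2\leq-8c^2$, by \eqref{separation}. Since $|d|\leq1$, Cauchy's estimates bound the third derivatives of $d$ on the polydisc of radius $r/2$ in terms of $r$ alone. So there is $\delta\in(0,r/2)$, independent of $n$, such that
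\begin{equation}\label{saddle}
\partial_\mu^2d>0>\partial_\tau^2d\qquad\text{on }[-\delta,\delta]^3 .
\end{equation}

Let $|\epsilon|<\epsilon_1:=\min(\delta,c\delta/C_0)$ and
\[
\mu_-=\lambda_{n-1}^\epsilon(\theta_0)-\kappa(q),\qquad\mu_+=\lambda_n^\epsilon(\theta_0)-\kappa(q).
\]
By \eqref{flat} and \eqref{lipschitz}, $|\mu_\pm|\leq C_0|\epsilon|<c\delta<\delta$. By \eqref{schur}, the convex function $d(\cdot,0,\epsilon)$ vanishes at $\mu_\pm$, so it is non-positive on $[\mu_-,\mu_+]$. Since $d$ is even and strictly concave in $\tau$,
\[
d(\mu,\tau,\epsilon)<d(\mu,0,\epsilon)\leq0\qquad\text{for }\mu_-\leq\mu\leq\mu_+,\quad0<|\tau|\leq\delta .
\]
For these $\tau$, the operator $G_{\theta_0+\tau}[\epsilon b]$ thus has no eigenvalue in $\kappa(q)+[\mu_-,\mu_+]$.

For $\delta\leq|\tau|\leq\frac12$, the flat eigenvalues \eqref{flat} lie at least $2c\delta$ below and above $\kappa(q)$, by \eqref{separation}. The bottom moves them by less than $c\delta$, so
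\[
\lambda_{n-1}^\epsilon(\theta_0+\tau)<\kappa(q)+\mu_-,\qquad\lambda_n^\epsilon(\theta_0+\tau)>\kappa(q)+\mu_+ .
\]
By continuity, these inequalities persist for $0<|\tau|\leq\delta$, where we have just excluded equality. As $[-\frac12,\frac12]$ is a full period, the proposition follows.
\end{proof}

\subsection{Perturbation of double eigenvalues}

It remains to expand two eigenvalues at the single point $\theta=\theta_0$. Consider the $2\times2$ Hermitian matrices
\[
W_1=PM_1P,\qquad W_2=P(M_2-M_1R_0M_1)P,
\]
whose norms are bounded independently of $n$.

\begin{proposition}\label{prop-expansion}
For $0\leq\epsilon<\epsilon_1$, the numbers $\Lambda_n^-(\epsilon)-\kappa(q)$ and $\Lambda_n^+(\epsilon)-\kappa(q)$ differ by $\cO(\epsilon^3)$ from the smaller and the larger eigenvalue of $\epsilon W_1+\epsilon^2W_2$, respectively.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop-edges}, these numbers are $\mu_-$ and $\mu_+$. Let $w_-(\mu)\leq w_+(\mu)$ be the eigenvalues of $W(\mu,0,\epsilon)$. They are non-increasing in $\mu$, because $\partial_\mu W=-PNR^2NP\leq0$. We claim that $\mu_\pm=w_\pm(\mu_\pm)$. If $\mu_-=\mu_+$, this holds because the kernels in \eqref{schur} have dimension two. Otherwise, \eqref{schur} still shows that $\mu_\pm$ is an eigenvalue of $W(\mu_\pm,0,\epsilon)$, and the wrong choices are ruled out by
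\[
w_+(\mu_-)\geq w_+(\mu_+)\geq\mu_+>\mu_-,\qquad w_-(\mu_+)\leq w_-(\mu_-)\leq\mu_-<\mu_+ .
\]
Finally, $\mu_\pm=\cO(\epsilon)$, and $N(0,\epsilon)=\epsilon M_1+\epsilon^2M_2+\cO(\epsilon^3)$ by Proposition~\ref{prop-taylor}. Hence $R=R_0+\cO(\epsilon)$ at $(\mu_\pm,0,\epsilon)$, and
\[
W(\mu_\pm,0,\epsilon)=\epsilon W_1+\epsilon^2W_2+\cO(\epsilon^3).
\]
We conclude by the min-max principle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-one}]
The function $s$ is odd, $s(q)^2=F_n$ and $\widehat b_0=0$. So \eqref{taylor} and \eqref{basis} give
\[
W_1=F_n\begin{pmatrix}0&\widehat b_n\\[2pt]\overline{\widehat b_n}&0\end{pmatrix}.
\]
The eigenvalues of $\epsilon W_1+\epsilon^2W_2$ are therefore $\pm F_n|\widehat b_n|\epsilon+\cO(\epsilon^2)$, and Proposition~\ref{prop-expansion} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-inf}]
Apply Rellich's theorem to $\epsilon\mapsto G_{\theta_0}[\epsilon b]$ on $(-\epsilon_1,\epsilon_1)$. Exactly two analytic branches equal $\kappa(q)$ at $\epsilon=0$. By continuity, \eqref{separation} and \eqref{lipschitz}, they stay within $c/4$ of $\kappa(q)$. So, for each $\epsilon$, they are $\lambda_{n-1}^\epsilon(\theta_0)=\Lambda_n^-(\epsilon)$ and $\lambda_n^\epsilon(\theta_0)=\Lambda_n^+(\epsilon)$ in some order. If $\widehat b_n\neq0$, they are not identical, by Theorem~\ref{th-one}, so they meet only on a discrete set. The union of these sets over $n$ is countable.
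\end{proof}

\section{Gap opening of order $\epsilon^2$}\label{sec-two}

\begin{proof}[Proof of Theorem~\ref{th-two}]
Assume that $\widehat b_n=0$, so that $W_1=0$. By \eqref{taylor},
\[
W_2=P\,s(D)\,b\,\big(-\kappa(D)-s(D)^2R_0\big)\,b\,s(D)\,P .
\]
Since $s(k)^2=k^2-\kappa(k)^2$, the operator in parentheses multiplies $e_k$, for $k\neq\pm q$, by
\[
-\kappa(k)+\frac{k^2-\kappa(k)^2}{\kappa(q)-\kappa(k)}=m_q(k).
\]
The modes $k=\pm q$ do not occur in $be_q$ or $be_{-q}$, because $\widehat b_0=\widehat b_{\pm n}=0$. Thus, for $l,l'\in\{q,-q\}$,
\[
(W_2e_l,e_{l'})=s(l)s(l')\sum_{k\neq\pm q}m_q(k)\,\widehat b_{k-l}\overline{\widehat b_{k-l'}} .
\]
As $m_q$ is even and $b$ is real, the substitution $k\to-k$ shows that the two diagonal entries agree. Therefore
\[
W_2=\begin{pmatrix}J_q&-S_q\\[2pt]-\overline{S_q}&J_q\end{pmatrix}.
\]
Its eigenvalues are $J_q\pm|S_q|$, and the theorem follows from Proposition~\ref{prop-expansion}.
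\end{proof}

\begin{thebibliography}{99}

\bibitem{BP13}
D.~Borisov and K.~Pankrashkin, \emph{Quantum waveguides with small periodic perturbations: gaps and edges of Brillouin zones}, J. Phys. A \textbf{46} (2013), 235203; arXiv:1211.5786.

\bibitem{CNR13}
V.~Chiad\`o Piat, S.~A. Nazarov and K.~Ruotsalainen, \emph{Spectral gaps for water waves above a corrugated bottom}, Proc. R. Soc. A \textbf{469} (2013), 20120545.

\bibitem{CGLS18}
W.~Craig, M.~Gazeau, C.~Lacave and C.~Sulem, \emph{Bloch theory and spectral gaps for linearized water waves}, SIAM J. Math. Anal. \textbf{50} (2018), 5477--5501; arXiv:1706.07417.

\bibitem{CGNS05}
W.~Craig, P.~Guyenne, D.~P. Nicholls and C.~Sulem, \emph{Hamiltonian long-wave expansions for water waves over a rough bottom}, Proc. R. Soc. A \textbf{461} (2005), 839--873.

\bibitem{GP83}
K.~Golden and G.~Papanicolaou, \emph{Bounds for effective parameters of heterogeneous media by analytic continuation}, Comm. Math. Phys. \textbf{90} (1983), 473--491.

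\bibitem{HKSW07}
J.~M. Harrison, P.~Kuchment, A.~Sobolev and B.~Winn, \emph{On occurrence of spectral edges for periodic operators inside the Brillouin zone}, J. Phys. A \textbf{40} (2007), 7597--7618; arXiv:math-ph/0702035.

\bibitem{HP26}
E.~Haus and S.~Pasquali, \emph{Controllability for 2D water waves: effects of bottom topography and constant vorticity}, arXiv:2609.09014 (2026).

\bibitem{H82}
A.~D. Heathershaw, \emph{Seabed-wave resonance and sand bar growth}, Nature \textbf{296} (1982), 343--345.

\bibitem{Kato}
T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{K16}
P.~Kuchment, \emph{An overview of periodic elliptic operators}, Bull. Amer. Math. Soc. \textbf{53} (2016), 343--414.

\bibitem{LMS25}
C.~Lacave, M.~M\'enard and C.~Sulem, \emph{Bloch-Floquet band gaps for water waves over a periodic bottom}, EMS Surv. Math. Sci. (2025), doi:10.4171/EMSS/93; arXiv:2403.00114.

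\bibitem{Lannes}
D.~Lannes, \emph{The Water Waves Problem: Mathematical Analysis and Asymptotics}, Math. Surveys Monogr. 188, Amer. Math. Soc., 2013.

\bibitem{M85}
C.~C. Mei, \emph{Resonant reflection of surface water waves by periodic sandbars}, J. Fluid Mech. \textbf{152} (1985), 315--335.

\bibitem{RS78}
M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press, 1978.

\bibitem{S76}
B.~Simon, \emph{On the genericity of nonvanishing instability intervals in Hill's equation}, Ann. Inst. H. Poincar\'e Sect. A \textbf{24} (1976), 91--93.

\bibitem{YH12}
J.~Yu and L.~N. Howard, \emph{Exact Floquet theory for waves over arbitrary periodic topographies}, J. Fluid Mech. \textbf{712} (2012), 451--470.

\end{thebibliography}

\end{document}
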